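\documentclass{amsart}
\usepackage[left=30mm, right=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\zerobf}{\mathbf{0}}

\begin{document}

\title[A polynomial sieve via the Weil bound for curves]{A polynomial sieve via the Weil bound for curves:\\ differencing in both moduli}
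\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(Y,\X)$ be a monic polynomial in $Y^m$, $m\geq 2$, that defines a nonsingular hypersurface in $\mathbb{P}(e,1,\ldots,1)$. Bonolis and Pierce proved that the number of integral $\x\in[-B,B]^n$ for which $F(Y,\x)$ has an integer root is $\ll B^{n-1+1/(n+1)}(\log B)^{n/(n+1)}$, up to a power of $\log\|F\|$. We give a short proof, with a better dependence on $\|F\|$. The main sieve term is bounded by one change of variables and one application of the Cauchy--Schwarz inequality, and the only source of cancellation is the Weil bound for plane curves. No exponential sums appear.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,m\geq 2$ and $d,e\geq 1$ be integers, and write $\X=(X_1,\ldots,X_n)$. This paper concerns polynomials
\begin{equation}\label{F_dfn}
F(Y,\X)=Y^{md}+Y^{m(d-1)}f_1(\X)+\cdots+f_d(\X),
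\end{equation}
where $f_i\in\Z[\X]$ is zero or a form of degree $mei$, and $f_d\not\equiv 0$. The quantity to be bounded is
\[
N(F,B)=|\{\x\in[-B,B]^n\cap\Z^n : F(y,\x)=0\text{ for some }y\in\Z\}|.
\]
The hypersurface $V(F)\subset\mathbb{P}(e,1,\ldots,1)$ is nonsingular over $\C$ when the origin is the only common zero in $\C^{n+1}$ of $F$ and its first partial derivatives. We write $\|F\|$ for the largest absolute value of a coefficient of $F$.

\begin{thm}\label{thm_main}
Let $F$ be as in \eqref{F_dfn}, with $V(F)$ nonsingular over $\C$. Then for all $B\geq 2$,
\begin{equation}\label{main_additive}
N(F,B)\ll B^{n-1+\frac{1}{n+1}}(\log B)^{\frac{n}{n+1}}+(\log\|F\|)^n,
\end{equation}
and consequently
\begin{equation}\label{main_product}
N(F,B)\ll \log(\|F\|+2)\, B^{n-1+\frac{1}{n+1}}(\log B)^{\frac{n}{n+1}}.
\end{equation}
The implied constants depend only on $n,m,d,e$.
\end{thm}

This contains the main theorem of Bonolis and Pierce \cite{BP24} as it stands after their correction \cite[Theorem 1.1$'$]{BP26}. That theorem is \eqref{main_product} for $n\geq 3$, with a factor $(\log\|F\|)^{h(n)}$; their argument gives $h(n)=n+2$, and ours gives $h(n)=1$.

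The first published version of their theorem asserted a bound with no dependence on $\|F\|$, and this assertion was withdrawn in \cite{BP26}. The estimate \eqref{main_additive} restores it whenever $\log\|F\|\leq B^{n/(n+1)}$. We do not prove it for arbitrarily large $\|F\|$, and to our knowledge that problem remains open; see \cite{BPW26} and Remark \ref{remark_limit}.

\subsection{Context of Theorem \ref{thm_main}: thin sets}
The points counted by $N(F,B)$ lie in a thin set of type II, so the large sieve bound of Cohen and Serre gives $N(F,B)\ll_F B^{n-1/2}(\log B)^\gamma$ for some $\gamma<1$. Serre's question on projective thin sets suggests that the exponent should be $n-1$; see \cite[Ch.~13]{Ser97}. Broberg \cite{Bro03} studied this question for $n=2,3$, and Heath-Brown and Pierce \cite{HBP12} answered it for smooth cyclic covers when $n\geq 10$. Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV25} used the determinant method to answer it for all covers of degree $md\geq 4$, with a constant depending on $F$. For $md=2,3$ they obtain the exponent $n-2+2/\sqrt{md}$. Diao and Wurzinger \cite{DW26} treat equations $f(\x)=g(y)$ in many variables by the circle method. Thus better exponents than that of Theorem \ref{thm_main} are known in many cases. Our contribution is the proof, together with the dependence on $\|F\|$.

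\subsection{Context of Theorem \ref{thm_main}: earlier sieve arguments}
The polynomial sieve descends from the square sieve of Heath-Brown \cite{HB84}, through work of Munshi \cite{Mun09}, Browning \cite{Bro15} and Bonolis \cite{Bon21}. In \cite{BP24}, Poisson summation converts the main sieve term into complete exponential sums, which are estimated by a consequence of Deligne's theorem. The estimate is weaker at frequencies on the dual variety. These frequencies are controlled by averaging over the sieving primes, by point counts of Heath-Brown and Pila, and by a proof, using resolution of singularities, that a hyperplane section of the dual variety has no linear component.

Bonolis, Pierce and Woo \cite{BPW25} obtain the exponent $n-1+\frac1{n+1}+\varepsilon$ for a much larger class of polynomials, by means of a uniform version of the Katz--Laumon stratification. Bonolis, Santens and Woo \cite{BSW26} combine that method with new sieve weights, which allow $m=1$ under a suitable hypothesis on the Galois closure.

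We reuse several ideas from these works, and prove each in the form we need. The sieve weights and their lower bound, the auxiliary form $F(Z^e,\X)$, and the use of dilation invariance come from \cite{BP24}. The closest precursor to our local estimate is in \cite[\S 1.4]{BPW25}, where irreducibility of $F$ along most lines in a given direction yields a second moment bound for exponential sums over a hyperplane of frequencies. By Parseval's identity, that bound is equivalent to \eqref{variance} below. In \cite{BPW25} it serves to handle degenerate strata. Our observation is that for $F$ as in \eqref{F_dfn} it suffices by itself.

To exploit it we use a symmetric form of Heath-Brown's $q$-analogue of van der Corput differencing \cite{HB78}. The usual form, in which one shifts by multiples of one factor of the modulus, was combined with the square and power sieves in \cite{Pie06,HBP12}. We shift by multiples of both factors at once, much as one does with arithmetic box norms (see for example \cite{Pre20}).

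\subsection{Overview of the method}
Let $\Bcal=[-B,B]^n\cap\Z^n$. For a prime $p$ and $\x$ in $\Z^n$ or $\F_p^n$, set
\[
\psi_p(\x)=|\{y\in\F_p: F(y,\x)\equiv 0 \pmod p\}|-1.
\]
Since $F$ is monic in $Y$, we have $|\psi_p(\x)|\leq md$. We run the sieve over sums $\abf+\bbf$ of two points of $\Bcal$, so that each of two primes has a variable of its own to be shifted. The main sieve term is then
\begin{equation}\label{T_dfn}
T(p,q)=B^{-n}\sum_{\abf,\bbf\in\Bcal}\psi_p(\abf+\bbf)\psi_q(\abf+\bbf).
\end{equation}

\begin{lemma}[Sieve lemma]\label{lemma_sieve}
Let $B,Q\geq 2$, and let $\Pcal$ be a set of $P\geq 1$ primes $p>Q$ with $p\equiv 1\pmod m$. Assume that
\begin{equation}\label{sieve_hyp}
\frac{\log|f_d(\x)|}{\log Q}\leq \frac{P}{2}\qquad\text{for all $\x\in\Bcal$ with $f_d(\x)\neq 0$.}
\end{equation}
Then
\[
N(F,B)\ll B^{n-1}+\frac{B^n}{P}+\frac{1}{P^2}\sum_{\substack{p,q\in\Pcal\\ p\neq q}}|T(p,q)|.
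\]
\end{lemma}

Put $\Phi(Z,\X)=F(Z^e,\X)$, a form of degree $D=mde$ that is monic in $Z$. We call a prime $p$ \emph{good} if $\nabla\Phi$ has no zero in $\overline{\F}_p^{\,n+1}\setminus\{\zerobf\}$. All that we need to know about $\psi_p$ is a bound for its correlations
\[
C_p(\hbf)=p^{-n}\sum_{\x\in\F_p^n}\psi_p(\x)\psi_p(\x+\hbf).
\]

\begin{prop}\label{prop_corr}
If $p$ is good and $\hbf\not\equiv\zerobf\pmod p$, then $C_p(\hbf)\ll p^{-1}$.
\end{prop}

The reason is that homogeneity makes $C_p(t\hbf)$ independent of $t\in\F_p^\times$. Hence $C_p(\hbf)$ can be read off from the mean square of the sums of $\psi_p$ along lines in the direction $\hbf$, and each such sum is the error term in the point count for a plane curve. Differencing then gives the following bound, which holds for each pair of primes without averaging.

\begin{prop}\label{prop_T}
Suppose that $B^{1/2}\leq Q\leq B$, and let $p,q\in(Q,2Q]$ be distinct good primes. Then
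\[
T(p,q)\ll Q^n+B^nQ^{-1}.
\]
\end{prop}

We prove Lemma \ref{lemma_sieve} in \S\ref{sec_prelim}, and the two propositions in \S\ref{sec_corr} and \S\ref{sec_T}. The choice of $Q$ is made in \S\ref{sec_final}.

\subsection{Notation}
Implied constants depend at most on $n,m,d,e$. We write $|\x|=\max_i|x_i|$, and subscripts on $F$ and $\Phi$ denote partial derivatives.

\section{Preliminaries}\label{sec_prelim}

\subsection{Classical results}
Besides the prime number theorem for the progression $1 \pmod m$, we use four standard facts.
\begin{enumerate}[(A)]
\item \emph{The trivial bound.} If $I$ is a finite subset of a field, a nonzero polynomial of degree $\delta$ in $r\geq 1$ variables over that field has at most $\delta|I|^{r-1}$ zeros in $I^r$.
\item \emph{The resultant} \cite{Jou91}. There is a polynomial over $\Z$ in the coefficients of $n+1$ forms of degree $D-1$ in $n+1$ variables that vanishes, over any algebraically closed field, exactly when the forms have a nontrivial common zero.
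\item \emph{Noether's forms} \cite[Ch.~V, Thm.~2A]{Sch76}. There are finitely many polynomials $\Ncal_j$ over $\Z$, depending only on $D$, in the coefficients of a two-variable polynomial $g$ of degree at most $D$, with the following property. Over any field, $g$ is absolutely irreducible of degree $D$ if and only if $\Ncal_j(g)\neq 0$ for some $j$.
\item \emph{The Weil bound} (see \cite[Ch.~III, Thm.~1A]{Sch76}). An absolutely irreducible two-variable polynomial over $\F_p$ of degree at most $D$ has $p+O_D(p^{1/2})$ zeros in $\F_p^2$.
\end{enumerate}

\subsection{Proof of the sieve lemma}
By (A), the points $\x\in\Bcal$ with $f_d(\x)=0$ contribute $O(B^{n-1})$ to $N(F,B)$. Let $\x$ be one of the remaining $N^*$ points counted by $N(F,B)$, say with $F(y,\x)=0$. Then $\psi_p(\x)\geq 0$ for every $p$. If $p\in\Pcal$ does not divide $f_d(\x)=F(0,\x)$, then $p\nmid y$. Multiplying $y$ by the $m$-th roots of unity in $\F_p$ then gives $m$ distinct roots of $F(Y,\x)$, so that $\psi_p(\x)\geq m-1\geq 1$. By \eqref{sieve_hyp}, at most $P/2$ primes of $\Pcal$ divide $f_d(\x)$. Therefore $\sum_{p\in\Pcal}\psi_p(\x)\geq P/2$.

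Each $\x\in\Bcal$ has $\prod_i(2\lfloor B\rfloor+1-|x_i|)\geq B^n$ representations as $\abf+\bbf$ with $\abf,\bbf\in\Bcal$. It follows that
\[
\frac{P^2}{4}N^*\leq B^{-n}\sum_{\abf,\bbf\in\Bcal}\Big(\sum_{p\in\Pcal}\psi_p(\abf+\bbf)\Big)^2=\sum_{p,q\in\Pcal}T(p,q).
\]
Since $T(p,p)\ll B^n$, the lemma follows. \qed

\subsection{Most primes are good}

\begin{lemma}\label{lemma_good}
If $V(F)$ is nonsingular over $\C$ and $Q\geq 2$, then all but $O(\log(2\|F\|)/\log Q)$ primes $p>Q$ are good.
\end{lemma}

\begin{proof}
Suppose that $\nabla\Phi(z,\x)=\zerobf$ for some $(z,\x)\in\C^{n+1}$. Then $F$ (by Euler's identity for $\Phi$) and all the $F_{X_i}$ vanish at $(z^e,\x)$. So does $F_Y$: for $z\neq 0$ this follows from $\Phi_Z=eZ^{e-1}F_Y(Z^e,\X)$, and for $z=0$ it holds because $F$ is a polynomial in $Y^m$ with $m\geq 2$. Hence $(z,\x)=\zerobf$. By (B), the resultant $R$ of the partial derivatives of $\Phi$ is a nonzero integer with $\log|R|\ll\log(2\|F\|)$, and every prime $p\nmid R$ is good. At most $\log|R|/\log Q$ primes $p>Q$ divide $R$.
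\end{proof}

\section{Estimates for correlations}\label{sec_corr}

In this section $p$ is a good prime, $\hbf\in\F_p^n$ is nonzero, and $F$ and $\Phi$ are reduced modulo $p$.

\subsection{Restriction to lines}
The next lemma rests on the familiar fact that an irreducible curve with a smooth rational point is absolutely irreducible.

\begin{lemma}\label{lemma_lines}
For all but $O(p^{n-1})$ points $\x\in\F_p^n$, the polynomial $F(Y,\x+U\hbf)\in\F_p[Y,U]$ is absolutely irreducible.
\end{lemma}

\begin{proof}
After a change of variables in $\mathrm{GL}_n(\F_p)$ we may take $\hbf=(1,0,\ldots,0)$, and by translating $U$ we may ignore $x_1$. Any nontrivial factorization of $F(Y,U,\x')$ gives one of $\Phi(Z,U,\x')$, on setting $Y=Z^e$. So it suffices to show that $\Phi(Z,U,\x')$ is absolutely irreducible for all but $O(p^{n-2})$ points $\x'\in\F_p^{n-1}$.

We first treat the generic point $\X'=(X_2,\ldots,X_n)$. Let $K=\overline{\F}_p(\X')$. The form $\Phi$ is irreducible over $\overline{\F}_p$, since two nonconstant factors in $n+1\geq 3$ variables would have a nontrivial common zero, at which $\nabla\Phi$ would vanish. By Gauss's lemma, $g(Z,U)=\Phi(Z,U,\X')$ is irreducible in $K[Z,U]$. Hence so is its homogenization
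\[
G(Z,U,S)=\Phi(Z,U,S\X')\in K[Z,U,S].
\]
Choose $z\in\overline{\F}_p$ such that $\Phi$ vanishes at $\xi=(z,1,0,\ldots,0)$. Then $G$ vanishes at $\omega=(z,1,0)\in K^3$, and
\[
\nabla G(\omega)=\Big(\Phi_Z(\xi),\ \Phi_{X_1}(\xi),\ \sum_{i=2}^n\Phi_{X_i}(\xi)X_i\Big)\neq\zerobf,
\]
because $\nabla\Phi(\xi)\neq\zerobf$ and $X_2,\ldots,X_n$ are linearly independent over $\overline{\F}_p$.

Write $G=G_1G_2$ over $\overline{K}$, where $G_1$ is irreducible, monic in $Z$, and vanishes at $\omega$. Then $G_2(\omega)\neq 0$, since $\nabla G(\omega)\neq\zerobf$. Every conjugate of $G_1$ over $K$ divides $G$ and vanishes at $\omega$, and so equals $G_1$. Thus $G_1^{p^r}$ has coefficients in $K$ for some $r\geq 0$. As $G$ is irreducible over $K$, it divides $G_1^{p^r}$, and now $G_2(\omega)\neq 0$ forces $G_2=1$. Therefore $G$, and with it $g$, is absolutely irreducible.

By (C), some $\Ncal_j(g)$ is a nonzero element of $\F_p[\X']$, and its degree is $O(1)$. By (A), it has $O(p^{n-2})$ zeros in $\F_p^{n-1}$. At every other point $\x'$, (C) shows that $\Phi(Z,U,\x')$ is absolutely irreducible.
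\end{proof}

\subsection{Proof of Proposition \ref{prop_corr}}
For $\x\in\F_p^n$ consider the sum
\[
L(\x)=\sum_{u\in\F_p}\psi_p(\x+u\hbf)=|\{(y,u)\in\F_p^2:F(y,\x+u\hbf)=0\}|-p.
\]
We always have $L(\x)\ll p$. By Lemma \ref{lemma_lines} and (D), we have $L(\x)\ll p^{1/2}$ for all but $O(p^{n-1})$ points $\x$. Hence
\begin{equation}\label{variance}
p^{-n}\sum_{\x\in\F_p^n}L(\x)^2\ll p.
\end{equation}
For $t\in\F_p^\times$, the identity $F(t^eY,t\X)=t^DF(Y,\X)$ shows that $\psi_p(t\x)=\psi_p(\x)$, and so the substitution $\x\mapsto t\x$ gives $C_p(t\hbf)=C_p(\hbf)$. On expanding the square, the left-hand side of \eqref{variance} therefore equals
\[
\sum_{u,u'\in\F_p}C_p((u-u')\hbf)=p\,C_p(\zerobf)+p(p-1)\,C_p(\hbf).
\]
Since $C_p(\zerobf)\ll 1$, we conclude that $C_p(\hbf)\ll p^{-1}$. \qed

\section{The main sieve term: proof of Proposition \ref{prop_T}}\label{sec_T}

Let $w$ be the indicator function of $\Bcal$, and set
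\[
H=\lfloor B/Q\rfloor,\qquad \Hcal=\{1,\ldots,H\}^n.
\]
The hypothesis on $Q$ gives $B/(2Q)\leq H\leq Q$. For $\hbf,\kbf\in\Hcal$, replace $\abf$ by $\abf+q\hbf$ and $\bbf$ by $\bbf+p\kbf$ in \eqref{T_dfn}. The function $\psi_p$ is unchanged by the shift $p\kbf$, and $\psi_q$ is unchanged by the shift $q\hbf$. Thus
\[
B^nT(p,q)=\sum_{\abf,\bbf\in\Z^n}w(\abf+q\hbf)\psi_p(\abf+\bbf+q\hbf)\cdot w(\bbf+p\kbf)\psi_q(\abf+\bbf+p\kbf).
\]
Since $pH,qH\leq 2B$, only terms with $|\abf|,|\bbf|\leq 3B$ contribute. Summing over $\hbf$ and $\kbf$, we obtain
\begin{equation}\label{bilinear}
H^{2n}B^nT(p,q)=\sum_{|\abf|,|\bbf|\leq 3B}\alpha(\abf,\bbf)\beta(\abf,\bbf),
\end{equation}
where
\[
\alpha(\abf,\bbf)=\sum_{\hbf\in\Hcal}w(\abf+q\hbf)\psi_p(\abf+\bbf+q\hbf),\qquad
\beta(\abf,\bbf)=\sum_{\kbf\in\Hcal}w(\bbf+p\kbf)\psi_q(\abf+\bbf+p\kbf).
\]

For fixed $\abf$, the value $\alpha(\abf,\bbf)$ depends only on $\bbf$ modulo $p$. Since $p\leq 2B$, each residue class contains $O((B/p)^n)$ points with $|\bbf|\leq 3B$. Therefore
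\[
\sum_{|\bbf|\leq 3B}\alpha(\abf,\bbf)^2\ll\frac{B^n}{p^n}\sum_{\bbf\bmod p}\alpha(\abf,\bbf)^2
=B^n\sum_{\hbf,\hbf'\in\Hcal}w(\abf+q\hbf)w(\abf+q\hbf')\,C_p(q(\hbf-\hbf')).
\]
The $H^n$ terms with $\hbf=\hbf'$ are each $O(1)$. If $\hbf\neq\hbf'$ then $q(\hbf-\hbf')\not\equiv\zerobf\pmod p$, because $H<p$ and $q\neq p$, and so the term is $O(Q^{-1})$ by Proposition \ref{prop_corr}. Summing over $\abf$ gives
\[
\sum_{|\abf|,|\bbf|\leq 3B}\alpha(\abf,\bbf)^2\ll B^{2n}(H^n+H^{2n}Q^{-1}).
\]
The same bound holds for $\beta$, by exchanging $(\abf,p)$ with $(\bbf,q)$. The Cauchy--Schwarz inequality applied to \eqref{bilinear} now yields
\[
T(p,q)\ll B^n(H^{-n}+Q^{-1})\ll Q^n+B^nQ^{-1},
\]
as required. \qed

\section{Choice of parameters and proof of Theorem \ref{thm_main}}\label{sec_final}

Set
\[
Q_0=B^{\frac{n}{n+1}}(\log B)^{\frac{1}{n+1}},\qquad Q=A(Q_0+\log\|F\|),
\]
where $A\geq 1$ is a sufficiently large constant depending only on $n,m,d,e$. The bound \eqref{main_additive} amounts to $N(F,B)\ll Q^n$. This is trivial if $Q>B$, so we assume that $Q\leq B$. For large $A$ we also have $Q\geq B^{1/2}$, and
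\begin{equation}\label{log_small}
Q\gg A,\qquad \log(2\|F\|B)\ll Q/A,
\end{equation}
with implied constants independent of $A$.

Let $\Pcal$ consist of the good primes $p\in(Q,2Q]$ with $p\equiv 1\pmod m$. By the prime number theorem in this progression, Lemma \ref{lemma_good} and \eqref{log_small},
\[
P\geq\frac{Q}{2\varphi(m)\log Q}-O\Big(\frac{Q}{A\log Q}\Big)\geq\frac{Q}{4\varphi(m)\log Q}
\]
once $A$ is large enough. For $\x\in\Bcal$ with $f_d(\x)\neq 0$ we have $\log|f_d(\x)|\ll\log(2\|F\|B)\ll Q/A$, so \eqref{sieve_hyp} also holds for large $A$. Fix such an $A$. Lemma \ref{lemma_sieve} and Proposition \ref{prop_T} give
\[
N(F,B)\ll B^{n-1}+\frac{B^n\log Q}{Q}+Q^n+\frac{B^n}{Q}\ll\frac{B^n\log B}{Q}+Q^n.
\]
Since $B^n\log B=Q_0^{n+1}\leq Q^{n+1}$, the right-hand side is $O(Q^n)$. This proves \eqref{main_additive}.

If $\log\|F\|\leq Q_0$, then \eqref{main_product} follows at once from \eqref{main_additive}. Otherwise it follows from the trivial bound, since $N(F,B)\ll B^n\ll Q_0^{n+1}\leq Q_0^n\log\|F\|$. The proof of Theorem \ref{thm_main} is complete. \qed

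\begin{remark}\label{remark_limit}
The bound \eqref{main_additive} is $o(B^n)$ as long as $\log\|F\|=o(B)$. This is the natural limit for a sieve by primes $p\leq 2B$. Indeed, let $M$ be the product of these primes, and take
\[
F=Y^2-X_1^2-M(X_2^2+\cdots+X_n^2).
\]
Then $V(F)$ is nonsingular over $\C$ and $\log\|F\|\ll B$, but $F(Y,\x)$ has a root modulo each $p\leq 2B$ for every $\x$.
\end{remark}

\begin{thebibliography}{BCSSV25}

\bibitem[Bon21]{Bon21} D. Bonolis, \emph{A polynomial sieve and sums of Deligne type}, Int. Math. Res. Not. IMRN (2021); arXiv:1811.10560.

\bibitem[BP24]{BP24} D. Bonolis and L. B. Pierce, \emph{Application of a polynomial sieve: beyond separation of variables}, Algebra Number Theory \textbf{18} (2024), no.~8; arXiv:2209.02494.

\bibitem[BP26]{BP26} D. Bonolis and L. B. Pierce, \emph{Correction to ``Application of a polynomial sieve: beyond separation of variables''}, Algebra Number Theory (2026); appended to arXiv:2209.02494.

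\bibitem[BPW25]{BPW25} D. Bonolis, L. B. Pierce and K. Woo, \emph{Counting integral points in thin sets of type II: singularities, sieves, and stratification}, arXiv:2505.11226.

\bibitem[BPW26]{BPW26} D. Bonolis, L. B. Pierce and K. Woo, \emph{Counting points in thin sets: a survey}, arXiv:2603.23334.

\bibitem[BSW26]{BSW26} D. Bonolis, T. Santens and K. Woo, \emph{Integral points on thin sets of type II: a Galois-group-dependent polynomial sieve}, arXiv:2612.18231.

\bibitem[Bro03]{Bro03} N. Broberg, \emph{Rational points on finite covers of $\mathbb{P}^1$ and $\mathbb{P}^2$}, J. Number Theory \textbf{101} (2003), 195--207.

\bibitem[Bro15]{Bro15} T. D. Browning, \emph{The polynomial sieve and equal sums of like polynomials}, Int. Math. Res. Not. IMRN (2015), 1987--2019; correction, ibid. (2024), 10165--10168.

\bibitem[BCSSV25]{BCSSV25} T. Buggenhout, R. Cluckers, P. Salberger, T. Santens and F. Vermeulen, \emph{Serre's question on thin sets in projective space}, arXiv:2506.13471.

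\bibitem[DW26]{DW26} Y. Diao and L. Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.

\bibitem[HB78]{HB78} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem[HB84]{HB84} D. R. Heath-Brown, \emph{The square sieve and consecutive square-free numbers}, Math. Ann. \textbf{266} (1984), 251--259.

\bibitem[HBP12]{HBP12} D. R. Heath-Brown and L. B. Pierce, \emph{Counting rational points on smooth cyclic covers}, J. Number Theory \textbf{132} (2012), 1741--1757.

\bibitem[Jou91]{Jou91} J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem[Mun09]{Mun09} R. Munshi, \emph{Density of rational points on cyclic covers of $\mathbb{P}^n$}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 335--341.

\bibitem[Pie06]{Pie06} L. B. Pierce, \emph{A bound for the $3$-part of class numbers of quadratic fields by means of the square sieve}, Forum Math. \textbf{18} (2006), 677--698.

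\bibitem[Pre20]{Pre20} S. Prendiville, \emph{The inverse theorem for the nonlinear Roth configuration: an exposition}, arXiv:2003.04121.

\bibitem[Sch76]{Sch76} W. M. Schmidt, \emph{Equations over finite fields: an elementary approach}, Lecture Notes in Mathematics 536, Springer, 1976.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\end{thebibliography}

\end{document}
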